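\documentclass[11pt]{article}
\usepackage{amsmath, amssymb}

\title{Coble's conjecture for pairs of elliptic fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Z{\text{\bf Z}}
\def\R{\text{\bf R}}
\def\C{\text{\bf C}}
\def\P{\text{\bf P}}
\def\arrow{\rightarrow}
\def\qed{\ QED }
\def\Aut{\text{Aut}}
\def\Pic{\text{Pic}}

\begin{document}
\maketitle

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

The automorphism group of an algebraic surface can often be computed from its action on the Picard lattice. The lattice says much less about how an automorphism moves the points of an invariant curve. A classical test case is the blow-up $X$ of the plane at the ten nodes of a rational sextic. Coble showed that $\Aut(X)$ is, for a general sextic, an arithmetic group acting on hyperbolic 9-space \cite{Coble19}. This group preserves the proper transform $C\cong \P^1$ of the sextic, and so it maps to $PGL(2,\C)$.

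Coble's conjecture predicts that this homomorphism is injective when $X$ is very general \cite{Coble39}, \cite[Conjecture 56]{Pieroni1}. Pompilj claimed to have an element of the kernel \cite{Pompilj}, and Coble showed that this element in fact acts nontrivially on $C$. Pieroni recently studied the special surfaces on which it acts trivially \cite{Pieroni2}. For other work on the problem, see Dolgachev \cite{Dolgachev} and Oguiso-Yu \cite{OY}.

Each of the infinitely many $(-1)$-curves on $X$ determines an elliptic fibration, with Mordell-Weil group $\Z^8$. The conjecture is equivalent to the statement that any two of these groups generate a group that acts faithfully on $C$. We prove that statement whenever the two $(-1)$-curves have different classes in $\Pic(X)/4$ (Theorem \ref{main}). The $(-1)$-curves fall into 269824 classes modulo 4, so for a given curve only one class is left out. Thus Coble's result about one automorphism extends to every word in two Mordell-Weil groups, for fibrations of arbitrarily large degree. It follows that an automorphism which fixes $C$ pointwise acts trivially on $\Pic(X)/4$ (Corollary \ref{four}). We do not settle the case of two curves that are congruent modulo 4, and so the full conjecture remains open.

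The proof degenerates the sextic to a union of two nodal cubics. As in the work of Culler and Shalen \cite{CS}, a degeneration makes the group act on a tree. Distances in these trees are hard to compute, but their parities are governed by a quadratic polynomial over $\Z/2$. That is enough to find a tree in which the two Mordell-Weil groups fix different vertices.

\section{Coble's conjecture}
\label{statement}

This section collects the classical results we need and states the main theorem.

A {\it Coble surface }is the blow-up $X$ of $\P^2$ at the nodes $p_1,\ldots,p_{10}$ of an irreducible complex sextic with ten nodes. The proper transform $C$ of the sextic is a smooth rational curve with $C^2=-4$. It is the only member of $|-2K_X|$, and so every automorphism of $X$ preserves it. A {\it very general }Coble surface is one outside a countable union of proper subvarieties of the parameter space.

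\begin{conjecture}
\label{coble}
For a very general Coble surface $X$, the restriction $\Aut(X)\arrow \Aut(C)$ is injective.
\end{conjecture}

Let $h,e_1,\ldots,e_{10}$ be the usual basis of $\Pic(X)$. Since $K_X^2=-1$, we have $\Pic(X)=\Z K_X\oplus L$, where $L=K_X^{\perp}$ is the even unimodular lattice of signature $(1,9)$. The vectors $f_i=e_i-K_X$ lie in $L$, with $f_i^2=0$ and $f_i\cdot f_j=1$ for $i\neq j$. The {\it positive cone }is the component of $\{x\in L_{\R}:x^2>0\}$ whose closure contains them.

A {\it root }is a vector in $L$ with square $-2$. A {\it null vector }will mean a primitive vector of $L$ in the boundary of the positive cone. A {\it hyperbolic pair }is an ordered pair of null vectors $(u,u')$ with $u\cdot u'=1$. Its orthogonal complement in $L$ is the negative definite lattice $E_8$.

Let $W$ be the group of isometries of $L$ that preserve the positive cone. It is generated by the reflections in roots. It acts transitively on roots, on null vectors, and on hyperbolic pairs. We let $W$ act on $\Pic(X)$ by fixing $K_X$. Let $\Gamma$ be the kernel of the action of $W$ on $L/2L$. The {\it Bertini involution }$b_{u,u'}\in\Gamma$ of a hyperbolic pair fixes $u$ and $u'$ and acts by $-1$ on their orthogonal complement in $L$.

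The following results go back to Coble \cite{Coble19}. For modern proofs, see \cite[section 3]{CantatD} for (1) and (2), and \cite[section 2.10]{CD} or \cite{Allcock} for (3).

\begin{theorem}
\label{classical}
(1) A general Coble surface $X$ contains no smooth rational curve with self-intersection $-2$.

(2) For such a surface and any $w\in W$, the classes $we_1,\ldots,we_{10}$ are represented by disjoint $(-1)$-curves, which can be contracted to give $\P^2$. The homomorphism $\Aut(X)\arrow W$ is injective, and its image contains $\Gamma$.

(3) The group $\Gamma$ is generated by the Bertini involutions.
\end{theorem}

Let $X$ be as in (1). For each null vector $f$, the class $f+K_X$ is represented by a $(-1)$-curve $E_f$, and all $(-1)$-curves arise in this way. Contracting $E_f$ gives a Halphen surface of index 2, on which $|2f|$ is a minimal fibration by curves of genus 1. All fibers are irreducible. One of them is the image of $C$, whose singular point is the image of $E_f$.

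The Mordell-Weil group of this fibration, meaning $\Pic^0$ of the generic fiber, is $f^{\perp}/\Z f\cong \Z^8$, where $f^{\perp}$ is taken in $L$. It acts on the Halphen surface by translations. The translations fix the singular point of the image of $C$, so they form a subgroup $T_f\cong\Z^8$ of $\Aut(X)$. The translation $t_{\alpha}$ by $\alpha\in f^{\perp}$ acts on $\Pic(X)$ by
\begin{equation}
\label{translation}
t_{\alpha}(y)=y+2(y\cdot f)\alpha-2\big[\alpha\cdot y+\alpha^2(y\cdot f)\big]f
\end{equation}
(see \cite[section 4]{Totaro}). On the smooth locus of a non-multiple fiber, $t_{\alpha}$ is translation by the restriction of the line bundle $\alpha$ to that fiber. In particular, $T_f$ fixes each point of $E_f\cap C$.

\begin{theorem}
\label{main}
Let $X$ be a very general Coble surface. Let $f$ and $f'$ be null vectors with $f\not\equiv f'\pmod{4L}$. Then restriction to $C$ gives an injective homomorphism from the free product,
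$$T_f * T_{f'}\cong \Z^8 * \Z^8\arrow \Aut(C)\cong PGL(2,\C).$$
In particular, the subgroup of $\Aut(X)$ generated by $T_f$ and $T_{f'}$ acts faithfully on $C$.
\end{theorem}

{\bf Example. }Write $b_{ij}$ for the Bertini involution of $(f_i,f_j)$. Then $s=b_{23}b_{13}$ is a nontrivial element of $T_{f_3}$, and $t=b_{12}b_{23}$ is a nontrivial element of $T_{f_2}$. Their commutator is $sts^{-1}t^{-1}=(b_{23}b_{13}b_{12})^2$. This is the type of automorphism, built from three of the nodes, that Pompilj and Coble considered. The theorem shows that it acts nontrivially on $C$, as does every other nontrivial reduced word in $T_{f_2}$ and $T_{f_3}$.

\section{The lattice modulo 2}

Here we show that several kinds of vectors in $L$ are determined, up to the action of $\Gamma$, by their classes in $V:=L/2L$. The space $V$ carries the quadratic form $q(x)=x^2/2 \bmod 2$. The symbol $\equiv$ means congruence modulo $2L$ unless we say otherwise.

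For $\alpha\in E_8$, let $n(\alpha)=-\alpha^2/2$. The group $E_8/2E_8$ consists of zero, 120 classes represented by vectors with $n=1$, and 135 classes represented by vectors with $n=2$. The Weyl group $W(E_8)$ maps onto the orthogonal group of $E_8/2E_8$, and it is transitive on each of these sets. So each of the 135 classes also contains a vector with $n=6$.

Given a hyperbolic pair $(u,u')$, we write vectors of $L$ as $au+bu'+\alpha$ with $\alpha\in E_8$. Such a vector has square $2ab-2n(\alpha)$. Thus the {\it partners }of $u$, meaning the vectors that form a hyperbolic pair with $u$, are
\begin{equation}
\label{partners}
n(\alpha)u+u'+\alpha,\qquad \alpha\in E_8.
\end{equation}
They represent all classes $x\in V$ with $q(x)=0$ and $x\cdot u=1$.

\begin{lemma}
\label{orbits}
(1) Two hyperbolic pairs that are congruent modulo 2 are in the same $\Gamma$-orbit. The same holds for null vectors.

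(2) Let $\delta$ be a root and $f$ a null vector with $\delta\cdot f$ odd. Then there is a null vector $f''\equiv f$ with $\delta\cdot f''=1$.

(3) Two roots that are congruent modulo 2 are in the same $\Gamma$-orbit.
\end{lemma}

{\bf Proof. }(1) Choose $w\in W$ taking the first pair to the second. Modulo 2, $w$ fixes the first pair, so it lies in the orthogonal group of $E_8/2E_8$. After multiplying $w$ on the right by an element of $W(E_8)$, we have $w\in\Gamma$. Congruent null vectors have congruent partners by (\ref{partners}), which gives the second statement.

(2) We can assume that $\delta=u'-u$, so that $\delta\cdot(au+bu'+\alpha)=a-b$. In the class of $f$, the numbers $a$ and $b$ have different parity and $n(\alpha)$ is even. If $\alpha\equiv 0$, take $f''$ to be $u$ or $4u+3u'+2\beta$, where $n(\beta)=3$. Otherwise take $2u+u'+\alpha'$ with $n(\alpha')=2$, or $3u+2u'+\alpha'$ with $n(\alpha')=6$, where $\alpha'\equiv\alpha$.

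(3) Let $\delta\equiv\delta'$ be roots. Choose a null vector $f$ with $\delta\cdot f=1$. By (2), there is a null vector $f'\equiv f$ with $\delta'\cdot f'=1$. Now apply (1) to the hyperbolic pairs $(f,f+\delta)$ and $(f',f'+\delta')$. \qed

Our degeneration will correspond to the root $\delta_0=e_{10}-e_9=f_{10}-f_9$. It has $\delta_0\cdot f_9=1$ and $\delta_0\cdot f_{10}=-1$.

\begin{lemma}
\label{stabilizer}
The stabilizer $G$ of $\delta_0$ in $W$ is generated by the reflections in
$$e_1-e_2,\ \ldots,\ e_7-e_8,\quad h-e_1-e_2-e_3,\quad h-e_1-e_9-e_{10}.$$
It acts transitively on the null vectors $f$ with $\delta_0\cdot f=1$, and also on those with $\delta_0\cdot f=-1$.
\end{lemma}

{\bf Proof. }These nine roots have Coxeter diagram $T_{2,4,5}$, obtained by adding one vertex to the affine diagram $\widetilde{E}_7$. They span a lattice $U\oplus E_7$ of discriminant 2, where $U$ is the hyperbolic plane. So they span $\delta_0^{\perp}$. The group $G'$ generated by the nine reflections has as fundamental domain a simplex of finite volume with one cusp, corresponding to $\widetilde{E}_7$. So $G'$ is transitive on the null vectors in $\delta_0^{\perp}$. The stabilizer of the cusp vector in the orthogonal group of $U\oplus E_7$ is the affine Weyl group $E_7\rtimes W(E_7)$, which is contained in $G'$. Therefore $G=G'$.

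If $\delta_0\cdot f=\pm1$, then $(f,f\pm\delta_0)$ is a hyperbolic pair. Since $W$ is transitive on hyperbolic pairs, the last statement follows. \qed

\section{Two nodal cubics}
\label{trees}

In this section we construct an action on a tree for each root (Theorem \ref{tree}). We work with the generic Coble surface, defined over a function field.

Let $P$ be the quotient by $PGL(3)$ of the space of ten distinct ordered points in $\P^2$, some four of which are in general position. This is a smooth irreducible scheme. It is not separated, but we only use its local rings. Let $Y\subset P$ be the closure of the set of ordered nodes of rational sextics.

The variety $Y$ is irreducible of dimension 9. Indeed, a general rational sextic is the projection of the rational normal curve in $\P^6$ from a 3-plane. Its nodes correspond to the ten points where this 3-plane meets the secant variety. By the uniform position theorem, the monodromy group of a general zero-dimensional linear section of an irreducible complex variety is the full symmetric group \cite[Chapter III]{ACGH}. This gives irreducibility. The dimension is $12-3=9$, because the sextic is determined by its nodes.

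Let $F=\C(Y)$, and let $X_F$ be the blow-up of $\P^2_F$ at the generic configuration. Theorem \ref{classical} applies over an algebraic closure of $F$. The Galois group acts trivially on the Picard group, and so all $(-1)$-curves and all automorphisms are defined over $F$.

For $w\in W$, contracting the curves $we_i$ maps $C$ to a rational sextic with ten double points. This gives another $F$-point of $Y$. The construction can be reversed, so the new point also has field of definition $F$ and is again generic. Thus $w$ is induced by an automorphism $\widetilde{w}$ of the scheme $X_F$ lying over an automorphism of the field $F$. This is Coble's Cremona action. The automorphism $\widetilde{w}$ preserves $C$ and conjugates $T_f$ to $T_{wf}$.

\begin{theorem}
\label{tree}
Let $\delta$ be a root. Then the image of $\Aut(X_F)$ in $\Aut(C)$ acts on a tree which has adjacent vertices $x_+$ and $x_-$ with the following property. For every null vector $f$ with $\delta\cdot f=\pm 1$, the group $T_f$ fixes $x_{\pm}$ and acts freely on the set of neighbors of $x_{\pm}$.
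\end{theorem}

Let $D_+$ and $D_-$ be two general nodal cubics, with nodes $p_9$ and $p_{10}$. Let $p_1,\ldots,p_8$ be eight of their nine intersection points. Define $Y_0\subset P$ as the closure of the set of these configurations. On the blow-up $X_0$ of the ten points, the proper transforms of the cubics have classes $-K_{X_0}\pm\delta_0$. They are smooth rational curves with self-intersection $-3$, and they meet transversely in one point. Their intersection matrix is negative definite, so their sum is the only member of $|-2K_{X_0}|$.

\begin{lemma}
\label{boundary}
(1) The variety $Y_0$ is irreducible of dimension 8. The two branches of $D_+$ at its node are conjugate over $\kappa:=\C(Y_0)$.

(2) Let $\alpha\in L$ be a nonzero vector orthogonal to $f_9$ and $f_{10}$. At the generic point of $Y_0$, the line bundle $\alpha$ is nontrivial on the nodal curve $D_+$.

(3) The variety $Y$ contains $Y_0$ and is smooth at a general point of $Y_0$. Over a neighborhood of such a point, the members of $|-2K|$ form a family of curves with smooth total space.
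\end{lemma}

{\bf Proof. }(1) The choices of $D_+$, a branch at its node, and a point $p_{10}\notin D_+$ form an irreducible variety. The cubics singular at $p_{10}$ embed $D_+$ in projective space. By uniform position, their intersections with $D_+$ have monodromy group $S_9$. So the double cover of $Y_0$ given by the choice of a branch is irreducible. Eight general points lie on exactly 12 nodal cubics, and so $Y_0$ has dimension $16-8=8$.

(2) Write $\alpha=dh-\sum_{i=1}^8m_ie_i$, where $3d=\sum m_i$ and some $m_i$ is nonzero. The variety of nodal cubics with eight marked smooth points is irreducible of dimension 16. By the count in (1), the pairs $(D_+,(p_1,\ldots,p_8))$ coming from $Y_0$ are dense in it. For a fixed cubic, the class of $O(d)(-\sum m_ip_i)$ in $\Pic^0(D_+)\cong\C^*$ is a nonconstant function of the points $p_i$. This proves (2).

(3) The sextic $D_++D_-$ has 11 nodes. By Severi's theorem, the nodes of a nodal plane curve can be smoothed independently \cite{Harris}. That is, there are functions $t_1,\ldots,t_{11}$, forming part of a local coordinate system on the space of sextics, such that the universal curve near the $i$th node has equation $xy=t_i$. Let $Z$ be the smooth germ $t_1=\cdots=t_{10}=0$, along which the nodes $p_1,\ldots,p_{10}$ persist. A curve in $Z$ with $t_{11}\neq0$ is an irreducible sextic with ten nodes.

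Consider the map $Z\arrow(\P^2)^{10}$ given by the ten nodes. A tangent vector in its kernel is given by a sextic singular at all ten points, taken modulo the equation of $D_++D_-$. Since $h^0(X_0,-2K_{X_0})=1$, the map is an immersion. For the same reason, if the nodes of a sequence of rational sextics converge to $(p_1,\ldots,p_{10})$, then the sextics converge to $D_++D_-$. So $Z$ is identified with the germ of the inverse image of $Y$ in $(\P^2)^{10}$, and $Y$ is smooth.

Blowing up the ten points resolves ten of the nodes simultaneously. At the last node, the total space is $xy=t_{11}$, which is smooth. \qed

{\bf Proof of Theorem \ref{tree}. }The group $W$ is transitive on roots, and we can conjugate an action by $\widetilde{w}$. So it suffices to treat $\delta=\delta_0$.

Let $R$ be the completed local ring of $Y$ at the generic point of $Y_0$. By Lemma \ref{boundary}, $R$ is a discrete valuation ring with residue field $\kappa$. Let $\widehat{F}$ be its fraction field. The curve $C$ has a regular model $\mathcal{C}$ over $R$, whose special fiber consists of the proper transforms of $D_+$ and $D_-$. These meet in a $\kappa$-point, so both are isomorphic to $\P^1_{\kappa}$. By Hensel's lemma, $C\cong\P^1$ over $\widehat{F}$.

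We use the Bruhat-Tits tree of $PGL(2,\widehat{F})$ \cite[section II.1]{Serre}. Its vertices are the smooth proper models of $C$ over $R$. The neighbors of a vertex correspond to the $\kappa$-points of its special fiber, by elementary transformations. Contracting one or the other component of the special fiber of $\mathcal{C}$ gives two adjacent vertices. Let $x_{\pm}$ be the model in which $D_{\pm}$ survives.

We first check the required property for $f=f_9$. By Lemma \ref{boundary}(1), the two points of $E_f\cap C$ stay distinct in the special fiber of $x_+$, where they are conjugate over $\kappa$. So they are conjugate points defined over an unramified quadratic extension of $\widehat{F}$.

A nontrivial element of $T_f$ has the form $t_{\alpha}$, with $\alpha$ as in Lemma \ref{boundary}(2). It fixes the two points, with derivatives $\lambda$ and $\lambda^{-1}$. These derivatives are Galois conjugate, so $\lambda$ is a unit. Therefore $t_{\alpha}$ extends to the model $x_+$.

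Up to inversion, $\lambda$ is the class of $\alpha$ in $\Pic^0$ of the nodal curve obtained from $C$ by identifying the two points. The line bundle $\alpha$ has degree zero on both components of the special fiber of $\mathcal{C}$, so it is trivial on $\mathcal{C}$. Hence $\lambda$ is the constant used to glue this trivial bundle along the two sections, and its reduction is the class of $\alpha$ in $\Pic^0(D_+)$. By Lemma \ref{boundary}(2), this reduction is not 1. So $t_{\alpha}$ has exactly two geometric fixed points on the special fiber of $x_+$, and neither is defined over $\kappa$. That is, $t_{\alpha}$ fixes no neighbor of $x_+$. By symmetry, the corresponding statement holds for $f_{10}$ and $x_-$.

To treat all the other null vectors, we show that the group $G$ of Lemma \ref{stabilizer} acts on the tree and fixes $x_+$ and $x_-$. Its generators act on $P$ by permuting $p_1,\ldots,p_8$, or by the quadratic transformation centered at $p_1,p_2,p_3$ or at $p_1,p_9,p_{10}$.

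No three points of a general configuration in $Y_0$ are collinear. Indeed, the first eight points are general, and a line through $p_9$ or $p_{10}$ contains at most one of them by B\'ezout's theorem. Finally, a general cubic singular at $p_{10}$ misses the third point of $D_+$ on the line $p_9p_{10}$. So each generator is a local isomorphism of $P$ at a general point of $Y_0$, and it lifts to an isomorphism of the families of blow-ups there.

Each generator fixes the classes $-K\pm\delta_0$. So the transforms of $D_+$ and $D_-$ are again irreducible cubics through the first eight points, singular at the ninth and tenth points respectively. Such a configuration lies in $Y_0$, because the intersection of two distinct irreducible cubics varies in a finite flat family. Thus each generator preserves $Y_0$. It therefore acts on $R$ and on $\mathcal{C}$, preserving each component of the special fiber. So it acts on the tree of models, compatibly with its action by conjugation on $\Aut(X_F)$, and it fixes $x_+$ and $x_-$. The transitivity in Lemma \ref{stabilizer} completes the proof. \qed

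\section{Distances modulo 2}

We now prove Theorem \ref{main}, by comparing the trees attached to different roots.

If $\delta'=g\delta$ with $g\in\Gamma$, then a tree for $\delta$ also serves for $\delta'$, with $gx_{\pm}$ in place of $x_{\pm}$. By Lemma \ref{orbits}(3), we can therefore fix one tree for each class of roots in $V$. Write $d_{\delta}$ for the distance in the tree attached to the class of $\delta$.

Let $f$ be any null vector with $\delta\cdot f$ odd. By Lemma \ref{orbits}, $f$ is $\Gamma$-equivalent to a null vector whose product with $\delta$ is 1. So $T_f$ fixes a vertex and acts freely on its neighbors. This is the only vertex fixed by $T_f$, and we call it $x_{\delta}(f)$. By uniqueness, $x_{\delta}(gf)=gx_{\delta}(f)$ for $g\in\Gamma$.

Since a tree is bipartite, the formula $\chi_{\delta}(g)=d_{\delta}(x,gx)\bmod 2$ defines a homomorphism $\chi_{\delta}:\Gamma\arrow\Z/2$, independent of the vertex $x$. The key point is that $\chi_{\delta}(g)$ is a quadratic function of $\delta$.

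For $u,v\in V$, let $u\wedge v$ denote the alternating form $(x\cdot u)(y\cdot v)+(x\cdot v)(y\cdot u)$ on $V$. There is a linear function $\tau$ on the space of alternating forms with $\tau(u\wedge v)=u\cdot v$. The intersection form $\omega$ on $V$ equals $\sum_{i=1}^5u_i\wedge v_i$ for a symplectic basis, and so $\tau(\omega)=1$. The {\it polar form }of a quadratic form $Q$ is $Q(x+y)+Q(x)+Q(y)$. Over $\Z/2$, the quadratic forms are exactly the polynomial functions of degree at most 2 that vanish at the origin.

\begin{lemma}
\label{quadratic}
For each $g\in\Gamma$, there is a quadratic form $Q_g$ on $V$ such that $\chi_{\delta}(g)=Q_g(\delta)$ for all roots $\delta$. Its polar form is
$$B_g(x,y)=\frac{gx-x}{2}\cdot y \pmod 2,$$
and $\tau(B_g)=0$.
\end{lemma}

{\bf Proof. }Both $\chi_{\delta}(g)$ and $B_g$ are additive in $g$. By Theorem \ref{classical}(3), we can assume that $g$ is a Bertini involution $b=b_{u,u'}$. If $\delta\cdot u$ is odd, then $b$ fixes $x_{\delta}(u)$, and so $\chi_{\delta}(b)=0$. The same holds if $\delta\cdot u'$ is odd.

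Suppose that both numbers are even. Then $\delta$ is congruent to a root in the lattice $E_8$ orthogonal to $u$ and $u'$. Replacing $\delta$ by that root, we have $b\delta=-\delta$. Choose a null vector $f$ with $\delta\cdot f=1$. Then $\delta\cdot bf=-1$, so $b$ maps $x_{\delta}(f)=x_+$ to $x_{\delta}(bf)=x_-$. Thus $\chi_{\delta}(b)=1$.

So $\chi_{\delta}(b)=(1+\delta\cdot u)(1+\delta\cdot u')$ in all cases. Since $q(\delta)=1$, we can take
$$Q_b(x)=q(x)+x\cdot u+x\cdot u'+(x\cdot u)(x\cdot u').$$
Its polar form is $\omega+u\wedge u'$, on which $\tau$ takes the value $1+1=0$. This form equals $B_b$, because $(bx-x)/2=-x+(x\cdot u)u'+(x\cdot u')u$. \qed

\begin{lemma}
\label{odd}
Let $f$ and $f'$ be null vectors with $f\not\equiv f'\pmod{4L}$. Then there is a root $\delta$, with $\delta\cdot f$ and $\delta\cdot f'$ odd, such that the distance from $x_{\delta}(f)$ to $x_{\delta}(f')$ is odd.
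\end{lemma}

{\bf Proof. }Write $\epsilon_{\delta}(f,f')\in\Z/2$ for the parity of this distance. By Theorem \ref{tree}, if $f''$ is a null vector and $\delta\cdot f=1$, then
\begin{equation}
\label{base}
\epsilon_{\delta}(f,f'')=\begin{cases}0&\text{if }\delta\cdot f''=1,\\ 1&\text{if }\delta\cdot f''=-1.\end{cases}
\end{equation}
By Lemma \ref{quadratic}, for $g\in\Gamma$ we have
\begin{equation}
\label{change}
\epsilon_{\delta}(f,gf'')=\epsilon_{\delta}(f,f'')+Q_g(\delta).
\end{equation}
In each of three cases, we will choose a partner $u$ of $f$ and use the roots
$$\delta_{\alpha}=(n(\alpha)-1)f+u+\alpha,\qquad \alpha\in E_8=\langle f,u\rangle^{\perp}.$$
They have $\delta_{\alpha}\cdot f=1$, and the class of $\delta_{\alpha}$ in $V$ depends only on $\alpha$ modulo 2.

Use the standard coordinates on $E_8$, in which $n(\alpha)=\frac12\sum\alpha_i^2$. Let $A\subset E_8/2E_8$ be spanned by
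$$(1,1,1,1,0,0,0,0),\quad (1,1,0,0,1,1,0,0),\quad (1,0,1,0,1,0,1,0).$$
Each of the seven nonempty sums of these vectors has exactly four odd entries. The lattice $2E_8$ contains $(1,\ldots,1)$, as well as twice any integer vector with even sum. Adding such vectors, we can change each of the seven sums to a vector with four entries $\pm1$, four entries 0, and $\alpha_1=1$. We use these representatives, which have $n(\alpha)=2$, together with $\alpha=0$.

In particular, $A$ has dimension 3 and $n$ is even on $A$. So the classes $\delta_{\alpha}\equiv f+u+\alpha$ for $\alpha\in A$ form an affine 3-space in $V$. A polynomial of degree at most 2 sums to zero over such a space. By (\ref{change}), if $f''\equiv f'$ is a null vector and all the numbers $\delta_{\alpha}\cdot f'$ for $\alpha\in A$ are odd, then
\begin{equation}
\label{sum}
\sum_{\alpha\in A}\epsilon_{\delta_{\alpha}}(f,f')=\sum_{\alpha\in A}\epsilon_{\delta_{\alpha}}(f,f'').
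\end{equation}
Here we have used that $f'=gf''$ for some $g\in\Gamma$, by Lemma \ref{orbits}(1).

First, suppose that $f\cdot f'$ is odd. By (\ref{partners}), we can choose the partner $u$ congruent to $f'$. Take $f''=u$. Then $\delta_{\alpha}\cdot f''=n(\alpha)-1$. This is $-1$ for $\alpha=0$ and $1$ for the other seven elements of $A$. By (\ref{base}), the sum (\ref{sum}) equals 1. So one of these eight roots has the property we want.

Next, suppose that $f\cdot f'$ is even and $f'\not\equiv f$. For any partner of $f$, we have $f'\equiv cf+\beta$ with $\beta$ a nonzero class in $E_8/2E_8$. By (\ref{partners}), we can therefore choose the partner $u$ so that $u\cdot f'$ is odd. Then $f'\equiv f+\beta$, where $\beta\not\equiv0$ and $n(\beta)$ is even. We can choose the coordinates on $E_8$ so that $\beta=(2,0,\ldots,0)$. Take $f''=f+2u+\beta$, which is a null vector congruent to $f'$. Then
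$$\delta_{\alpha}\cdot f''=2n(\alpha)-1-2\alpha_1.$$
Again this is $-1$ for $\alpha=0$ and $1$ for the other seven elements of $A$. So the sum (\ref{sum}) equals 1 in this case too.

Finally, suppose that $f'\equiv f$. Write $f'=gf$ with $g\in\Gamma$, and let $u$ be any partner of $f$. By (\ref{change}), $\epsilon_{\delta_{\alpha}}(f,f')=Q_g(\delta_{\alpha})$. Suppose that this is zero for all $\alpha\in E_8$. We will show that $gf\equiv f\pmod{4L}$, contrary to our assumption.

On the affine hyperplane $H=\{x\in V:x\cdot f=1\}$, we can write
$$Q_g(af+u+\alpha)=r(\alpha)+a\,l(\alpha),$$
where $r$ has degree at most 2 and $l$ has degree at most 1. Our hypothesis says that $r=(n+1)l$ as functions on $E_8/2E_8$. The leading terms of polynomial functions over $\Z/2$ multiply as in an exterior algebra. The leading term of $n$ is an alternating form of rank 8, whose exterior product with a nonzero linear form is nonzero. Since $r$ has degree at most 2, $l$ must be a constant $c$. Thus $Q_g=c(q+1)$ on $H$.

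The function $Q_g(x)+c(q(x)+x\cdot f)$ has degree at most 2, and it vanishes on $H$ and at the origin. So it equals $(1+x\cdot f)(x\cdot\gamma)$ for some $\gamma\in V$. Taking polar forms gives
$$B_g=c\,\omega+f\wedge\gamma.$$
Since $\tau(B_g)=0$, we have $c=f\cdot\gamma$. Therefore $B_g(f,y)=(c+f\cdot\gamma)(f\cdot y)=0$ for all $y\in V$. This says that $(gf-f)/2$ is in $2L$, which is the contradiction we wanted. \qed

{\bf Proof of Theorem \ref{main}. }We first treat the generic surface $X_F$. Choose $\delta$ as in Lemma \ref{odd}. Then $x=x_{\delta}(f)$ and $x'=x_{\delta}(f')$ are different vertices. Let $S$ be the set of vertices other than $x$ whose path to $x'$ passes through $x$. Define $S'$ in the same way, with $x$ and $x'$ exchanged. These sets are nonempty and disjoint.

A nontrivial element of $T_f$ fixes $x$ and moves the first edge of the path from $x$ to $x'$. So it maps $S'$ into $S$. Likewise, a nontrivial element of $T_{f'}$ maps $S$ into $S'$. Both groups are infinite, and so the ping-pong lemma shows that $T_f*T_{f'}$ acts faithfully on the tree. The action factors through $\Aut(C)$. Hence every nontrivial element of the free product acts nontrivially on the curve $C$ over $F$.

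Each such element extends to an automorphism of the family of Coble surfaces over a dense open subset of $Y$. After shrinking that subset, it acts nontrivially on the curve $C$ in every fiber. By (\ref{translation}) and Theorem \ref{classical}(2), its restriction to a general fiber is the same word in the translations of that fiber. There are only countably many pairs $(f,f')$ and countably many words. So the theorem holds for a very general Coble surface. \qed

\section{Automorphisms that fix the sextic pointwise}

\begin{corollary}
\label{four}
Let $X$ be a very general Coble surface.

(1) Two $(-1)$-curves that meet at a point of $C$ have the same class in $\Pic(X)/4$.

(2) An automorphism of $X$ that fixes $C$ pointwise acts as the identity on $\Pic(X)/4$.
\end{corollary}

{\bf Proof. }If $E_f$ and $E_{f'}$ meet at a point of $C$, then $T_f$ and $T_{f'}$ both fix that point. So their images generate a solvable subgroup of $PGL(2,\C)$. By Theorem \ref{main}, $f\equiv f'\pmod{4L}$. This proves (1).

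If $g$ fixes $C$ pointwise, then $E_f$ and $gE_f$ meet $C$ in the same points. By (1), $gf\equiv f\pmod{4L}$ for every null vector $f$. The null vectors span $L$, and $g$ fixes $K_X$. This proves (2). \qed

Here is the count of classes mentioned at the start of the paper. The group $W$ maps onto the orthogonal group of $V$, so the null vectors represent all 527 nonzero zeros of $q$. For a null vector $f$, the map $g\mapsto (gf-f)/2$ is a homomorphism from $\Gamma$ to the hyperplane $f^{\perp}\subset V$. Its image contains a vector with $q=1$, namely $f+u+u'$ for a hyperbolic pair with $f\cdot u=f\cdot u'=1$. The stabilizer of $f$ in $W$ preserves the image and is transitive on the vectors in $f^{\perp}$ with $q=1$. These vectors span $f^{\perp}$, and so the homomorphism is onto. Thus the $(-1)$-curves have $527\cdot2^9=269824$ classes in $\Pic(X)/4$.

Finally, we check that the pairs left out of Theorem \ref{main} are all that remains of the conjecture.

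\begin{corollary}
\label{remaining}
For a very general Coble surface $X$, the following are equivalent:

(1) The group $\Aut(X)$ acts faithfully on $C$.

(2) For all distinct null vectors $f\equiv f'\pmod{4L}$, the group generated by $T_f$ and $T_{f'}$ acts faithfully on $C$.

(3) No two $(-1)$-curves meet at a point of $C$.
\end{corollary}

{\bf Proof. }Clearly (1) implies (2). Assume (2), and suppose that distinct curves $E_f$ and $E_{f'}$ meet on $C$. Then $f\equiv f'\pmod{4L}$ by Corollary \ref{four}. So the group generated by $T_f$ and $T_{f'}$ acts faithfully on $C$ with a fixed point, and hence is solvable. But by (\ref{translation}), it contains two parabolic isometries of hyperbolic 9-space with different fixed points. Large powers of these generate a free group of rank 2, a contradiction. Thus (2) implies (3).

Assume (3). An automorphism that fixes $C$ pointwise must then map each $(-1)$-curve to itself. So it acts trivially on $\Pic(X)$, and it is the identity by Theorem \ref{classical}(2). \qed

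\end{document}
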